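\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}

\title{Circuits through quadratically many prescribed edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{closed trails; odd cuts; local edge-connectivity.}
\subjclass[2020]{05C38, 05C40, 05C45}

\begin{document}

\begin{abstract}
We determine how many edges can be prescribed for a closed trail if they contain no odd cut and their end vertices are pairwise joined by $\lambda\ge3$ edge-disjoint paths: the answer is $\binom\lambda2$, or one less if $\lambda\geq7$ is odd. We also find the exact answer when the graph has no small odd cuts. This extends a theorem of Knappe and Pitz and solves a problem of theirs.
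\end{abstract}

\maketitle

\section{Introduction}

How much connectivity forces a given set of edges onto a common cycle? H\"aggkvist and Thomassen~\cite{HT} showed that $k$ independent edges lie on a cycle once their end vertices are pairwise joined by $k+1$ internally disjoint paths. Lov\'asz and Woodall conjectured that $k$-connectedness of the graph suffices unless the edges form an odd cut, and a recent preprint of Li, Liu and Ning~\cite{LLN} gives a proof.

This paper concerns the same question for \emph{circuits}, that is, closed trails. Our starting point is the following result \cite[Theorem~1.4]{KP}.

\begin{thm}[Knappe and Pitz]\label{thm:KP}
Let $G$ be a connected graph. Every set of at most $k$ edges of $G$ lies on a circuit precisely when all odd cuts of $G$ have more than $k$ edges.
\end{thm}

What stops this theorem at $k$ edges is that $k+1$ edges might form an odd cut. For an individual edge set, this parity obstruction is well understood~\cite{Jaeger}.

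\begin{thm}[Jaeger]\label{thm:jaeger}
An edge set $S$ extends to an even subgraph precisely when no odd cut is a subset of $S$.
\end{thm}

Knappe and Pitz therefore asked for the least integer $g(k)$ such that, in a $g(k)$-edge-connected graph, every set of at most $k$ edges containing no odd cut lies on a circuit. They proved $\sqrt{2k}-O(1)\le g(k)\le k+1$ and $g(k)=k$ for $k\in\{2,3,4\}$, and left open whether $g(5)>4$; see \cite[Section~5]{KP}.

We solve this problem in a stronger, local form. Write $V(S)$ for the set of end vertices of the edges in $S$. A vertex set is \emph{$\lambda$-edge-connected in $G$} if any two of its vertices are joined by $\lambda$ edge-disjoint paths of $G$. For $\lambda\ge2$ put
\[
h(\lambda):=\begin{cases}
2&\text{if }\lambda=2,\\
\binom\lambda2-1&\text{if $\lambda\ge7$ is odd},\\
\binom\lambda2&\text{otherwise.}
\end{cases}
\]

\begin{thm}\label{thm:local}
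Let $\lambda\ge2$, and let $S$ be a set of at most $h(\lambda)$ edges of a graph $G$ such that $V(S)$ is $\lambda$-edge-connected in $G$. Then $S$ lies on a circuit if and only if it contains no odd cut.
\end{thm}

Our second theorem says how far one can go beyond $k$ edges under the hypothesis of Theorem~\ref{thm:KP}.

\begin{thm}\label{thm:odd}
Let $\lambda$ and $k$ be even with $4\le\lambda\le k$, and let $G$ be a graph without odd cuts of size at most $k$. Let $S$ be a set of edges such that $V(S)$ is $\lambda$-edge-connected in $G$ and
\[
|S|\le k+\tfrac12\lambda(\lambda-3).
\]
Then $S$ lies on a circuit if and only if it contains no odd cut.
\end{thm}

Both bounds are best possible for all values of the parameters, even for $\lambda$-edge-connected simple graphs, by Example~\ref{ex:sharp} below. The restrictions on $\lambda$ and $k$ lose nothing, as we explain in Section~\ref{sec:end}. In particular we obtain all the missing values of $g$.

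\begin{cor}
For $k\ge2$, the number $g(k)$ is the least $\lambda\ge2$ with $h(\lambda)\ge k$. Thus $g(5)=g(6)=4$, $g(7)=\dots=g(10)=5$, and $g(k)=\sqrt{2k}+O(1)$.
\end{cor}

\begin{exmp}\label{ex:sharp}
In each of the following cases there is a $\lambda$-edge-connected simple graph $G$ with an edge set $S$ that contains no odd cut and lies on no circuit:
\begin{enumerate}[label=\upshape(\arabic*)]
\item $\lambda$ and $k$ are even, $4\le\lambda\le k$, the graph $G$ has no odd cut of size at most $k$, and $|S|=k+1+\frac12\lambda(\lambda-3)$;
\item $\lambda\ge2$ and $|S|=h(\lambda)+1$.
\end{enumerate}
\end{exmp}

\begin{proof}
By Fact~\ref{fact:simple} we may use parallel edges. We take a tree $T$ with $\lambda$ edges and bipartition $\{A,B\}$, and add a set $S$ consisting of a non-empty even graph on $A$ and one on $B$. As $T$ has no cycle, $S$ is the only even edge set containing $S$. So $S$ contains no odd cut and lies on no circuit, and it remains to control the cuts.

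For (1), let $\lambda=2r$ and let $T$ be the path $a_0b_1a_1\dots b_ra_r$. Let $S$ consist of two edges between any two of $b_1,\dots,b_r$, two edges between any two of $a_1,\dots,a_{r-1}$, the edges $a_0a_i$ and $a_ia_r$ for $0<i<r$, and $k-r+1$ edges $a_0a_r$. Then $|S|=2r(r-1)+k-r+1$, as required. The odd cuts are those separating $a_0$ from $a_r$, and these vertices are joined by $k+1$ edge-disjoint paths. For the other cuts we may identify $a_0$ with $a_r$, after which $A$ and $B$ each carry a doubled $K_r$. A cut splitting both sets has at least $4(r-1)\ge\lambda$ edges. Every other cut is a cut of a doubled $K_{r+1}$, and so has at least $2r$ edges.

For (2) with $\lambda\ge4$ even, take $k=\lambda$ in (1). For $\lambda\in\{2,3,5\}$ use the examples of Knappe and Pitz \cite[Example~1.7 and Lemma~5.3]{KP}. These are three rungs of a ladder with four rungs and, for odd $\lambda$, two copies of $K_\lambda$ joined by a perfect matching, with $S$ consisting of one copy and one edge of the other.

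Now let $\lambda\ge7$ be odd. Write $\lambda=d_1+d_2+d_3$ with odd $d_i$ that differ by at most two, so that $d_i<\lambda/2$. Let $A=\{a_1,a_2,a_3\}$, and form $T$ by joining each $a_i$ to a common vertex $b$ and to $d_i-1$ leaves. Let $S$ consist of $d_l$ edges $a_ia_j$ whenever $\{i,j,l\}=\{1,2,3\}$, a complete graph on the $\lambda-2$ vertices of $B$, and a doubled perfect matching on $B\setminus\{b\}$. The graph is $\lambda$-regular on $\lambda+1$ vertices, so $|S|=\binom\lambda2$. A cut not splitting $B$ has size $\lambda$ or $2\lambda-2d_l>\lambda$. Contracting $A$ gives a $\lambda$-regular graph with a spanning $K_{\lambda-1}$, so a cut not splitting $A$ has size $\lambda$ or at least $2(\lambda-3)>\lambda$. A cut splitting both sets has more than $\lambda/2+\lambda-3>\lambda$ edges.
\end{proof}

Theorem~\ref{thm:KP} was proved with Woodall's hopping technique. Our proof instead follows the idea of Catlin's reduction method~\cite{Catlin}: contract as much as possible, and show that what remains is sparse. Catlin obtains sparsity from edge-disjoint spanning trees, which a local connectivity assumption does not provide. We use a potential function, in the style of Kostochka and Yancey's work on colour-critical graphs~\cite{KY}. In the last step of the induction, vertices of degree three play the role of hyperedges, a viewpoint used by Kaiser and Vr\'ana~\cite{KV}.

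There is also related work on spanning circuits. Lai \cite[Theorem~3.3]{Lai} showed that for even $\lambda\ge4$, any $\lambda$ edges of a $\lambda$-edge-connected graph lie on a spanning circuit; see~\cite{XSL} for a version with forbidden edges. Our proofs raise $\lambda$ to $\binom\lambda2$ for sets containing no odd cut (Corollary~\ref{cor:spanning}).

\section{Preliminaries}

Graphs are finite and may have loops and parallel edges. For a vertex set $X$, the \emph{cut} $\partial X$ is the set of edges with exactly one end in $X$. We put $d(X):=|\partial X|$ and $d(v):=d(\{v\})$, whereas the degree $\deg(v)$ also counts each loop twice. We regard an edge set $K$ as the graph $(V(K),K)$, and call it \emph{even} if all its degrees are even.

\begin{fact}\label{fact:simple}
Let $S\subseteq E(G)$. Replace each vertex $v$ by a large complete graph $K_v$, attach the non-loop edges at $v$ to distinct vertices of $K_v$, and represent the loops at $v$ by distinct edges of $K_v$. The new graph is simple. Its cuts that split some $K_v$ are as large as we like, and its other cuts are the cuts of $G$. A circuit through $S$ in the new graph contracts to one in $G$.
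\end{fact}

\begin{dfn}
Let $v$ be a vertex of degree $n\ge4$ without loops. To \emph{expand} $v$, replace it by disjoint paths $R_e$ on $n-1$ vertices, one for each edge $e$ at $v$. Attach $e$ to an end of $R_e$, and add a matching with one edge between every two of these paths.
\end{dfn}

The new vertices have degree at most three. A passage through $v$ along $e$ and $f$ can be routed through $R_e$, $R_f$ and the edge between them. This gives the following.

\begin{fact}\label{fact:expand}
Edge-disjoint trails that neither start nor end at $v$ extend to edge-disjoint trails in the expanded graph. Conversely, trails in the expanded graph contract to trails in the original one.
\end{fact}

\begin{dfn}
A \emph{system} $\cG=(G,S,W,\cP)$ consists of
\begin{itemize}
\item a graph $G$ and a set $S\subseteq E(G)$,
\item a non-empty set $W\subseteq V(G)$ of \emph{terminals}, the other vertices being \emph{free}, and
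\item a partition $\cP$ of $W$ into \emph{classes}, each of which lies in one component of $(V(G),S)$.
\end{itemize}
A \emph{solution} is an even edge set $H\supseteq S$ such that $W\cup V(S)$ lies in one component of $(V(G),H)$. The system is \emph{solvable} if it has a solution.
\end{dfn}

By Euler's theorem, $\cG$ is solvable if and only if some circuit, possibly trivial, contains $S$ and visits all terminals.

\section{A reduction to a sparsity theorem}\label{sec:reduction}

In this section we derive both main theorems from a bound on the number of edges at the terminals of a minimal counterexample.

\begin{dfn}
An \emph{instance} is a system in which $G$ is connected, $S$ contains no odd cut, $V(S)\subseteq W$, and the classes are the vertex sets of the components of $(W,S)$. It is \emph{reduced} if it is unsolvable, all its loops lie in $S$, and identifying any two vertices makes it solvable.
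\end{dfn}

When identifying vertices we keep all edges, and the new vertex is a terminal if one of the old ones is. Identification preserves solvability and creates no new cuts. It also preserves the $\lambda$-edge-connectedness of $W$ and the property $W=V(S)$.

For a reduced instance, let $q:=|W|$ and $p:=|\cP|$. Then $p\ge2$, since otherwise Theorem~\ref{thm:jaeger} gives a solution. For a terminal $w$, let $\sigma(w)$ be the number of edges at $w$ that are not in $S$. Put $\sigma(X):=\sum_{w\in X}\sigma(w)$ and $\sigma:=\sigma(W)$.

\begin{thm}\label{thm:sparse}
Every reduced instance satisfies
\[
\sigma\le\begin{cases}2q-2&\text{if }p=2,\\ 2q+3p-9&\text{if }p\ge3.\end{cases}
\]
If there are no free vertices, then $\sigma\le2q+2p-6$.
\end{thm}

Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}. To apply it we need three lemmas, of which only the second depends on it.

\begin{lemma}\label{lem:isolate}
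In a reduced instance, every vertex $v$ is joined to $W\setminus\{v\}$ by $d(v)$ edge-disjoint paths, and every free vertex has degree at least three.
\end{lemma}

\begin{proof}
We claim that $d(Y)>d(v)$ whenever $\{v\}\subsetneq Y$ and $Y\cap W\subseteq\{v\}$. If not, choose such a set $Y$ with $d(Y)$ minimum. By Menger's theorem, the edges of $\partial Y$ extend within $Y$ to edge-disjoint paths ending at $v$. Take a solution of the instance in which $Y$ is identified to one vertex. Discard its edges inside $Y$, except for those in $S$, which are loops at $v$. Then replace each of its edges in $\partial Y$ by the corresponding path. This solves the original instance, a contradiction.

The first assertion now follows from Menger's theorem. If $u$ is free and $v$ is a neighbour of $u$, then $d(v)<d(\{u,v\})\le d(u)+d(v)-2$, which gives the second.
\end{proof}

\begin{lemma}\label{lem:count}
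Consider a reduced instance in which $W$ is $\lambda$-edge-connected, where $\lambda\ge4$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $\lambda\ge5$, or $p=2$, or there are no free vertices, then
\[
2|S|\ge\lambda(\lambda-1)+\sum_{w\in W}(d(w)-\lambda).
\]
\item Suppose that $|S|\le\binom\lambda2$, and that $\lambda\ge5$ or $p=2$. Then $p=2$, $|S|=\binom\lambda2$, there are no loops, and all terminals have degree $\lambda$. Moreover, the two classes are joined in $G-S$ by $\lambda$ edge-disjoint paths with free inner vertices, exactly $\sigma(w)$ of which end at each terminal $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the number of non-loop edges in $S$, and put
\[
x:=\sum_{w\in W}(d(w)-\lambda),\qquad y:=\sigma-\lambda p,\qquad z:=2q-2+(\lambda-2)(p-2)-\sigma.
\]
Each term of $x$ is non-negative, and $y\ge0$ because $\sigma(P)\ge d(P)\ge\lambda$ for every class $P$. Counting the edges at the terminals gives
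\[
2s=\lambda q+x-\sigma=\lambda(\lambda-1)+x+\tfrac{\lambda-2}{2}\,y+\tfrac\lambda2\,z.
\]
By Theorem~\ref{thm:sparse} we have $z\ge0$ in each case of (1), and $z\ge1$ if $\lambda\ge5$ and $p\ge3$. This proves (1). In (2) it forces $s=|S|=\binom\lambda2$, $x=y=z=0$ and $p=2$. Menger's theorem gives $\lambda$ edge-disjoint paths between the two classes with free inner vertices. They avoid $S$, and since $\sigma=2\lambda$ they use all other edges at the terminals.
\end{proof}

The third lemma deals with one configuration that the count leaves open for $\lambda=4$.

\begin{lemma}\label{lem:pairs}
Let $P_1,P_2,P_3$ be disjoint pairs of vertices of degree two in a graph $F$. Suppose that each pair is joined to the union of the other two by four edge-disjoint paths. Then $F$ has an even edge set that connects the three pairs once each pair is identified to a vertex.
\end{lemma}

\begin{proof}
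Call the six vertices terminals and the others free. By Fact~\ref{fact:expand} it suffices to consider graphs of maximum degree at most three. Take such a counterexample with $|V(F)|+|E(F)|$ minimum. Free vertices have degree three, as otherwise they could be deleted or suppressed.

Suppose that an edge $e$ has no terminal end. Then $F-e$ violates the hypothesis, so $e\in\partial X$ for a set $X$ with $d(X)=4$ that contains one pair, say $P_1$, and avoids the others. The edges of $\partial X$ extend within $X$ to edge-disjoint paths ending in $P_1$. Deleting $X\setminus P_1$ and replacing each of these paths by an edge gives a smaller counterexample.

So all edges have a terminal end. By the hypothesis, no edge has both ends in one pair, and each free vertex sends exactly one edge to each pair. Hence consecutive terminals on a path lie in different pairs, and every cycle meets at least two pairs. It therefore suffices to find an even set meeting all three pairs. The number of free vertices is $0$, $2$ or $4$. If it is $0$, take $E(F)$.

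If it is $2$, then the free vertices are either joined by three internally disjoint paths, or lie on two disjoint cycles joined by a path. In both cases some path between them contains at most two terminals. Its complement in $E(F)$ is as required.

If it is $4$, view each terminal as an edge between its neighbours, so that the pairs become three perfect matchings on four vertices. If these are distinct, take a triangle. If two coincide, take two disjoint edges, one from each, together with the third matching.
\end{proof}

In both main theorems the necessity of the condition follows from Theorem~\ref{thm:jaeger}. For sufficiency we may assume that $S\ne\emptyset$ and pass to the component of $G$ containing $S$.

\begin{proof}[Proof of Theorem~\ref{thm:local} given Theorem~\ref{thm:sparse}]
We show that an instance is solvable if $W$ is $\lambda$-edge-connected, $|S|\le h(\lambda)$, and either $\lambda\ge6$ or $W=V(S)$. If this fails, it fails for a reduced instance.

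If $\lambda\le3$, then $G$ is $\lambda$-edge-connected by Lemma~\ref{lem:isolate}. So $S$ lies on a circuit by Fact~\ref{fact:simple} and the values $g(2)=2$ and $g(3)=3$ from \cite[Fact~5.4]{KP}, a contradiction.

Next let $\lambda\ge5$, or $\lambda=4$ and $p=2$, so that Lemma~\ref{lem:count}(2) applies. If $\lambda$ is even, then $S$ together with the $\lambda$ paths is a solution. If $\lambda\ge7$ is odd, then $|S|=\binom\lambda2>h(\lambda)$. So $\lambda=5$. Then $\sigma(P)=d(P)=5$ for both classes $P$, and $5q=2|S|+\sigma=30$. As all terminals have degree five, $|P|$ is odd. As $W=V(S)$ and there are no loops, $|P|>1$. Hence $|P|=3$. For $w\in P$ we have $5\le d(P\setminus\{w\})=10-2\sigma(w)$, so $\sigma$ takes the values $2,2,1$ on $P$. The vertices of odd degree in $S$ are thus the four terminals with $\sigma(w)=2$. At least three of the five paths have both ends among these. Viewed as edges, they form a bipartite graph of maximum degree at most two, which has a matching of size two by K\H onig's theorem. Adding these two paths to $S$ gives a solution.

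Finally, let $\lambda=4$ and $p\ge3$. For a class $P$ let $S_P$ be the set of edges of $S$ inside $P$; it is non-empty since $W=V(S)$. Averaging the inequalities $\sigma(P)\ge4$ and $\sigma(P)\ge4|P|-2|S_P|$ gives
\[
\sigma(P)\ge2|P|+2-|S_P|.
\]
Call $P$ \emph{tight} if equality holds. A tight class has no loops, its vertices have degree four, and $|S_P|=2|P|-2\ge2$. If there are $\tau$ tight classes, then $\sigma\ge2q+3p-\tau-|S|$, so $\tau+|S|\ge9$ by Theorem~\ref{thm:sparse}. Since $|S|\le6$, there are exactly three classes, all tight, and each consists of two vertices joined by two edges of $S$. Now $S$ is even, and adding the even set that Lemma~\ref{lem:pairs} finds in $G-S$ gives a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd} given Theorem~\ref{thm:sparse}]
We show that an instance is solvable if $W$ is $\lambda$-edge-connected, $G$ has no odd cut of size at most $k$, and $|S|\le k+\frac12\lambda(\lambda-3)$. Choose a counterexample with $|V(G)|$ minimum and, subject to this, $|W|$ maximum. After deleting the loops outside $S$, it is reduced.

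By Lemma~\ref{lem:isolate}, a free vertex of degree at least $\lambda$ could be added to $W$. So every free vertex $v$ satisfies $3\le d(v)<\lambda\le k$. In particular $d(v)$ is even, and for $\lambda=4$ there are no free vertices. Since $E(G)$ is not a solution, at least two vertices have odd degree. These are terminals $w$ with $d(w)\ge k+1$. By Lemma~\ref{lem:count}(1),
\[
|S|\ge\tbinom\lambda2+k+1-\lambda=k+1+\tfrac12\lambda(\lambda-3),
\]
a contradiction.
\end{proof}

\section{Proving the sparsity theorem}\label{sec:sparse}

Until the proof of Theorem~\ref{thm:sparse} at the end of this section, \emph{all free vertices have degree at most three}. We work with arbitrary systems, because the induction will add edges with free ends to $S$.

\begin{dfn}
Let $\cG=(G,S,W,\cP)$ be a system and $K\subseteq E(G)\setminus S$.
\begin{enumerate}[label=(\arabic*)]
\item $K$ is \emph{rooted} if each of its components contains a terminal.
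\item For rooted $K$, the system $\cG/K$ arises by contracting each component of $K$ to a terminal. The edges of $K$ disappear, all other edges are kept, and classes that acquire a common vertex are merged.
\item A rooted set $K$ is \emph{critical} if $\cG$ is unsolvable, but $\cG/L$ is solvable for every non-empty rooted $L\subseteq K$.
\end{enumerate}
\end{dfn}

Rooted subsets of critical sets are critical. Choosing a maximal rooted $L\subseteq K$ with $\cG/L$ unsolvable gives the following.

\begin{fact}\label{fact:split}
If $\cG$ is unsolvable and $\cG/K$ is solvable, then there is a rooted set $L\subsetneq K$ such that $K\setminus L$ is critical in $\cG/L$.
\end{fact}

A solution of $\cG/K$, viewed in $G$, has an even number of vertices of odd degree in each component of $K$. It therefore extends by edges of $K$ to an even set $H$ of $G$, which we call a \emph{lift}. \emph{Switching} a cycle of $K$, that is, taking its symmetric difference with $H$, gives another lift.

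\begin{fact}\label{fact:lift}
A lift $H$ solves $\cG$ if one component of $(V(G),H)$ contains all terminals in $V(K)$ and all free vertices in $V(K)\cap V(H)$.
\end{fact}

\begin{lemma}\label{lem:small}
Let $K$ be critical.
\begin{enumerate}[label=\upshape(\arabic*)]
\item No edge of $K$ has both ends in one class, and no free vertex sends two edges of $K$ to one class.
\item A free vertex that sends an edge of $K$ to a terminal has degree three in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise let $L$ consist of the offending edge or pair of edges, and let $H$ be a lift of a solution of $\cG/L$. The terminals in $V(L)$ lie in one class, so they are connected by $S\subseteq H$. A free vertex in $V(L)$ has at most one edge outside $L$, so if it lies in $V(H)$, then $H$ joins it to that class. By Fact~\ref{fact:lift}, $H$ solves $\cG$, a contradiction.
\end{proof}

\begin{dfn}
Put $\Psi(\cG):=2|W|+3|\cP|-\sum_{w\in W}\deg(w)$. For a rooted set $K$, let
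\begin{itemize}
\item $a(K)$ and $b(K)$ be the amounts by which the numbers of terminals and of classes, respectively, drop from $\cG$ to $\cG/K$,
\item $t(K):=|V(K)\cap W|$, and
\item $\omega(K):=2|K|-\sum_{v\in V(K)\setminus W}\deg_G(v)$.
\end{itemize}
The \emph{potential} of $K$ is
\[
\Phi(K):=\Psi(\cG)-\Psi(\cG/K)=2a(K)+3b(K)-\omega(K).
\]
\end{dfn}

The quantities $a$, $b$ and $\Phi$ add up under successive contractions. Note that $b(K)\ge1$ implies $t(K)\ge2$.

\begin{thm}\label{thm:potential}
Every critical set $K$ satisfies
\[
\Phi(K)\ge\gamma(K):=\min\{t(K),2\}+\min\{b(K),2\}.
\]
If $K\ne\emptyset$ and $V(K)\subseteq W$, then even $\Phi(K)\ge2+b(K)$.
\end{thm}

The idea is to make the system harder, by deleting an edge or prescribing a path, and then to split what remains of $K$ by Fact~\ref{fact:split}. One part is critical in the old system and the other in a new one. So induction applies twice, and the second application pays for the modification.

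\begin{proof}
We use induction on $|K|$, for all systems at once. The empty set has $\Phi=\gamma=0$, so let $K\neq\emptyset$. We first observe:
\begin{itemize}
\item[$(*)$] It suffices to find a rooted $L\subsetneq K$ with $a(L)=a(K)-1$ and $\omega(L)=\omega(K)-2$ such that $t(L)\ge2$ or $b(K)\ge1$.
\end{itemize}
Indeed, then $\Phi(K)=\Phi(L)+3\delta$, where $\delta:=b(K)-b(L)\in\{0,1\}$. If $\delta=1$, then $\gamma(K)\le\gamma(L)+3$. If $\delta=0$, then $t(L)\ge2$ and $\gamma(K)=\gamma(L)$. So the first assertion follows by induction. The second follows too, since $L=\emptyset$ forces $\Phi(K)=3$ and $b(K)=1$.

Call an edge \emph{free} if it has no terminal end. In each of the following cases we assume that the earlier ones do not apply. The second assertion only concerns Cases~3 and~4.

\medskip\noindent\textbf{Case 1.} \emph{A free edge $e$ lies on a cycle of $K$ (possibly a loop).}

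The system $\cG':=\cG-e$ is unsolvable, while $\cG'/(K-e)=\cG/K$ is solvable. By Fact~\ref{fact:split}, $K-e$ splits into a rooted set $L$ and a set $M$ that is critical in $\cG'/L$. Quantities for $L$ are taken in $\cG$, and those for $M$ in $\cG'/L$.

No component of $L$ contains both ends of $e$, for then $\cG'/L=\cG/(L+e)$ would be solvable. Let $j\le2$ be the number of ends of $e$ in $V(L)$. Then $\Psi(\cG'/L)=\Psi(\cG/L)+j$, so by induction
\[
\Phi(K)=\Phi(L)+\Phi(M)-j\ge\gamma(L)+\gamma(M)-j.
\]
Each of the $j$ components of $L$ containing an end of $e$ contains a terminal. It also meets an edge of $M$, because $e$ lies on a cycle. Hence $t(L),t(M)\ge j$ and $t(K)\le t(L)+t(M)-j$, which together give
\[
\min\{t(L),2\}+\min\{t(M),2\}-j\ge\min\{t(K),2\}.
\]
As $b(K)=b(L)+b(M)$, we obtain $\Phi(K)\ge\gamma(K)$.

\medskip\noindent\textbf{Case 2.} \emph{A free vertex $v$ has degree one in $K$.}

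Let $uv\in K$ and $L:=K-uv$. Then $L$ is rooted, $a(L)=a(K)$, $b(L)=b(K)$ and
\[
\Phi(K)=\Phi(L)+\deg(v)-2.
\]
If $u$ is a terminal, then $\deg(v)=3$ by Lemma~\ref{lem:small} and $\gamma(K)\le\gamma(L)+1$, so we are done. If $u$ is free, then $\gamma(K)=\gamma(L)$, and we are done unless $\deg(v)=1$. In that case $L$ is also critical in $\cG-v$, where its potential is $\Phi(L)-1=\Phi(K)$, and we apply induction there.

\medskip\noindent\textbf{Case 3.} \emph{$K$ has a bridge.}

Every free edge of $K$ is now a bridge of $K$. Choose a bridge $e$, free if possible. It splits its component into two parts. Both contain a terminal, since a part without one would be a tree and would put us in Case~2. So $L:=K-e$ is rooted and contains all free vertices of $K$, and we have $a(L)=a(K)-1$ and $\omega(L)=\omega(K)-2$. If $e$ is free, then $t(L)\ge2$. Otherwise $K$ has no free edge, and so $b(K)\ge1$ by Lemma~\ref{lem:small}(1). Thus $(*)$ applies.

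\medskip\noindent\textbf{Case 4.} \emph{$K$ has no bridge and no free edge.}

Now $K$ is an edge-disjoint union of \emph{pieces} of three kinds: single edges between terminals, \emph{forks} and \emph{claws}. A fork or claw consists of all edges of $K$ at a free vertex, its \emph{centre}, and has two or three edges, respectively. By Lemma~\ref{lem:small}, the terminal ends of a piece lie in distinct classes, so $b(K)\ge1$. Moreover, $\omega$ is additive over pieces, with value $2$ on an edge, $1$ on a fork and $3$ on a claw. As $K$ is bridgeless, the terminals of a piece remain connected in $K$ when that piece is deleted.

If the components of $K$ are contracted into more than one class of $\cG/K$, separate those contracted into one such class from the rest. All of $a,b,t,\omega$ are additive over these two parts, and we are done by induction. So assume that all terminals of $V(K)$ end up in one class of $\cG/K$.

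\smallskip\noindent\emph{Choosing a path.}
Let $H$ be a lift of a solution of $\cG/K$. Unless $(*)$ applies, we shall find a union $N$ of one or two pieces such that, with $K':=K\setminus N$ and after switching cycles of $K$,
\begin{enumerate}[label=(\roman*)]
\item $a(K')=a(K)$,
\item $H\setminus K'$ contains a path $R$ between two terminals of $V(K)$ in distinct classes, and
\item $\omega(N)\le2$, or $N$ is a claw and all pieces are claws.
\end{enumerate}
If some piece is an edge, or a fork whose centre meets no edge of $H\setminus K$, let $N$ be this piece. If all pieces are claws, let $N$ be any one of them. After switching a cycle through $N$ if necessary, $H\cap N$ is a path $R$ as required.

In the remaining case there is a fork whose centre $v$ has degree one in $H\setminus K$. All vertices of odd degree in $H\setminus K$ lie in $V(K)$. So $H\setminus K$ contains a path $R_0$ from $v$ to another vertex $u\in V(K)$, with no inner vertex in $V(K)$. If $u$ is a terminal, let $N$ be the fork at $v$ and put $y:=u$. Otherwise $u$ is the centre of a second fork, which has exactly one edge $uy$ in $H$, and we let $N$ be the union of the two forks. If (i) fails for this union, then $a(K')=a(K)-1$ and $\omega(K')=\omega(K)-2$, so $(*)$ applies.

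We may therefore assume (i). Then the fork at $v$ forms a cycle with a path in $K'$. Exactly one edge $vx$ of this fork lies in $H$. By switching that cycle if necessary, we arrange that $x$ is not in the class of $y$. Now $R_0$ extends to a path $R$ from $x$ to $y$ as in (ii).

\smallskip\noindent\emph{Prescribing the path.}
Obtain $\cG'$ from $\cG$ by adding the edges of $R$ to $S$ and merging the classes of its two ends. This system is unsolvable. However, $H\setminus K'$ solves $\cG'/K'$. Indeed, by (i) each piece of $N$ has just one terminal in $G/K'$, and if its centre lies in $V(H)$, then $H$ joins the centre to that terminal. So $H\setminus K'$ connects everything that our solution of $\cG/K$ connects, and it contains $R$, which ends at a terminal.

By Fact~\ref{fact:split}, $K'$ splits into a rooted set $L$ and a non-empty set $M$ that is critical in $\cG'/L$. Write $\Phi'$ and $b'$ for quantities taken in $\cG'$, and take those for $M$ in $\cG'/L$. The ends of $R$ lie in one class of $\cG/K'$, so $b'(K')=b(K)-1$ and $\Phi'(K')=\Phi(K)-3+\omega(N)$. Therefore
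\begin{equation}\label{eq:main}
\Phi(K)=3-\omega(N)+\Phi'(L)+\Phi(M),\qquad b(K)=1+b'(L)+b(M).
\end{equation}

If an edge of $M$ has a free end in $\cG'/L$, then its whole piece lies in $M$. Hence $b(M)\ge1$ by Lemma~\ref{lem:small}(1), and induction gives
\[
\Phi(M)\ge2+\min\{b(M),2\}\ge3.
\]
Next, $b'(L)=b(L)-\varepsilon$ and $\Phi'(L)=\Phi(L)-3\varepsilon$ for some $\varepsilon\in\{0,1\}$. Since $L$ is critical in $\cG$, we have $\Phi(L)\ge\gamma(L)$, and for both values of $\varepsilon$ this yields
\[
\Phi'(L)\ge\min\{b'(L),1\}.
\]

If $V(K)\subseteq W$, then $\omega(N)=2$, and the second assertion for $L$ and $M$ improves these bounds to $\Phi'(L)\ge b'(L)$ and $\Phi(M)\ge2+b(M)$. So \eqref{eq:main} gives $\Phi(K)\ge2+b(K)$, which proves the second assertion.

In general, \eqref{eq:main} gives $\Phi(K)\ge3$. As $\gamma(K)\le4$, it remains to exclude equality. Equality requires $\omega(N)=3$, $b'(L)=0$ and $b(M)=1$. Then all pieces are claws and $b(K)=2$. So exactly three classes meet $V(K)$, and each claw meets all three.

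Suppose that $K'$ contains a cycle $Z$, and let $ux$ be an edge of $Z$ with $x$ a terminal. By (i), any two edges of $N$ lie on a common cycle of $K$. So we can switch to make $H\cap N$ join the two classes not containing $x$. Then switch $Z$ if necessary to get $ux\in H$. A second edge of $H$ at $u$ leads to one of those two classes. Hence $H$ connects all three classes and solves $\cG$ by Fact~\ref{fact:lift}, a contradiction.

So $K'$ is a forest. If $K$ has $m$ claws, then $m\ge2$ and $a(K)=a(K')=2(m-1)$. Thus $\Phi(K)=4(m-1)+6-3m=m+2\ge4$, and equality is excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Given a reduced instance, expand all free vertices of degree at least four. By Fact~\ref{fact:expand} and Theorem~\ref{thm:jaeger}, the result $\cG^*$ is an unsolvable instance with the same terminals and classes. The set $F$ of its edges outside $S$ is rooted, because the graph is connected and $V(S)\subseteq W$. The graph of $\cG^*/F$ is connected and has edge set $S$, which contains no odd cut. So $\cG^*/F$ is solvable and has a single class. By Fact~\ref{fact:split}, $F$ splits into a rooted set $L$ and a set $M$ that is critical in $\cG^*/L$.

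No component of $L$ contains two terminals. For identifying them makes the reduced instance solvable, and by Fact~\ref{fact:expand} this would give a solution of $\cG^*/L$. Thus $\cG^*/L$ has $q$ terminals and $p$ classes, whence $a(M)\le q-1$ and $b(M)=p-1\ge1$.

By Lemma~\ref{lem:isolate} and Fact~\ref{fact:expand}, each terminal $w$ is joined to the other terminals of $\cG^*/L$ by $d(w)$ edge-disjoint paths, where $d(w)$ refers to the reduced instance. The edges of $S$ at $w$ are unchanged, so $w$ meets at least $\sigma(w)$ edges of $M$. All edges at free vertices of $\cG^*/L$ lie in $M$, so $\omega(M)$ is the sum of the degrees of the terminals in $M$. Hence $\omega(M)\ge\sigma$, and Theorem~\ref{thm:potential} gives
\[
2(q-1)+3(p-1)-\sigma\ge\Phi(M)\ge2+\min\{p-1,2\}.
\]
If there are no free vertices, the right-hand side improves to $p+1$. These are the claimed bounds.
\end{proof}

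\section{Concluding remarks and an open question}\label{sec:end}

Suppose that $G$ has no odd cut of size at most $k$ and that $V(S)$ is $\lambda$-edge-connected in $G$, where $\lambda\ge2$. The largest size up to which odd cuts in $S$ are the only obstruction to a circuit is now known for every pair $(\lambda,k)$. If $k<\lambda$, it is $h(\lambda)$, because the graphs in Example~\ref{ex:sharp} are $\lambda$-edge-connected. If $k\ge\lambda$, we may round $k$ and $\lambda$ up to even numbers without changing the hypotheses. Then Theorem~\ref{thm:odd} gives the answer for $\lambda\ge4$. For $\lambda=2$ the answer is the bound $k$ of Theorem~\ref{thm:KP}: take a path $uvw$, and add a set $S$ consisting of $k$ edges $uw$ and a loop at $v$.

The proofs in Section~\ref{sec:reduction} allow any $\lambda$-edge-connected set $W\supseteq V(S)$ of terminals, except in Theorem~\ref{thm:local} for $\lambda\le5$. Taking $W=V(G)$, and using Theorem~\ref{thm:odd} with $k=4$ when $\lambda=4$, we obtain the following strengthening of Lai's theorem.

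\begin{cor}\label{cor:spanning}
If $G$ itself is $\lambda$-edge-connected, then the circuit in Theorem~\ref{thm:odd} can be chosen spanning. The same holds in Theorem~\ref{thm:local} for $\lambda=4$ and for all $\lambda\ge6$.
\end{cor}

One hypothesis of Theorem~\ref{thm:odd} still concerns the whole graph, namely the one it shares with Theorem~\ref{thm:KP}. We have not been able to make it local in general.

\begin{quest}
Does Theorem~\ref{thm:odd} remain true if only those odd cuts that separate two vertices of $V(S)$ are required to have more than $k$ edges?
\end{quest}

For $k=\lambda$ the answer is yes, by Theorem~\ref{thm:local}.

\end{document}
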